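\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}
\title{Asymptotics in the van der Corput property of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P99; Secondary 11L07, 42A05}
\keywords{Van der Corput property, difference sets, positive definiteness, Gauss sums, Harnack inequality}

\begin{abstract}
Let $\gamma(n)$ be the least free coefficient of a non-negative, normed cosine polynomial with spectrum in the squares up to $n$. We prove that
\[
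\log\frac1{\gamma(n)}=\frac\pi2\sqrt{\log n\,\bigl(\log\log n-4\log\log\log n+O(1)\bigr)},
\]
and confine the limit points of the bounded term to an explicit interval of length $2\log2-1$. For polynomials with non-negative coefficients we prove that the least free coefficient is asymptotic to $1/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

A set $D$ of positive integers has the \emph{van der Corput property} if a real sequence $(x_k)$ must be uniformly distributed modulo $1$ whenever $(x_{k+d}-x_k)$ is so for every $d\in D$. By work of Kamae and Mend\`es France \cite{KM} and Ruzsa \cite{R}, this happens exactly when there are cosine polynomials $T\ge0$ with $T(0)=1$, spectrum in $D\cup\{0\}$, and an arbitrarily small free coefficient. The least free coefficient $\gamma(n)$ available in degree at most $n$ measures the strength of the property. It is also the largest possible atom at $0$ of a probability measure on the circle whose Fourier coefficients vanish on $D\cap[1,n]$ (see \cite{M}).

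Ruzsa and Montgomery asked for the size of $\gamma(n)$ when $D$ is the set of squares. Slijep\v{c}evi\'c \cite{S} obtained $\gamma(n)\ll(\log n)^{-1/3}$. His polynomials have non-negative coefficients, so he in fact bounded the larger quantity $\gamma^+(n)$ defined with that restriction. Ruzsa showed that $\gamma^+(n)\gg1/\log n$ (see \cite[Section 2]{S}). Recently Fan and Lott \cite{FL} used coefficients of both signs, and proved that
\begin{equation}\label{e:FL}
\log(1/\gamma(n))\asymp\sqrt{\log n\log\log n}.
\end{equation}
As $\gamma$ bounds the density of sets without square differences, this improved the density bound of Green and Sawhney \cite{GS}. A power saving for the density problem has been announced in \cite{O}. By \eqref{e:FL}, there is no such saving for $\gamma$.

Here we study the finer asymptotics of both functions. For $\gamma$ we find the exponent through its second-order term, and we bound the coefficient of the third-order term on both sides. For $\gamma^+$ we prove the asymptotic formula $\gamma^+(n)\sim1/\log n$, in a form with an essentially sharp remainder.

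The results are stated in Section 2. Section 3 gives the construction for $\gamma$, assuming four propositions which are proved in Sections 4--6. The lower bound is in Section 7, and Section 8 deals with $\gamma^+$.

\section{Definitions and the main results}

We consider cosine polynomials with real coefficients such that
\begin{equation}\label{e:T}
T(x)=a_0+\sum_{1\le m\le\sqrt n}a_m\cos(2\pi m^2x),\qquad T\ge0,\qquad T(0)=1.
\end{equation}
Let $\gamma(n)$ be the least possible $a_0$, and let $\gamma^+(n)$ be the least possible $a_0$ when all $a_m\ge0$. Put
\[
h(u)=1-u+u\log u,\qquad I=\int_0^1h(u)\log\frac u{h(u)}\,du,\qquad c_0=\log\frac{\pi^3}4+4I.
\]

\begin{theorem}\label{t:1}
Define $c(n)$ by
\[
\gamma(n)=\exp\Bigl(-\frac\pi2\sqrt{\log n\,\bigl(\log\log n-4\log\log\log n-c(n)\bigr)}\Bigr).
\]
Then
\[
c_0\le\liminf_{n\to\infty}c(n)\le\limsup_{n\to\infty}c(n)\le c_0+2\log2-1.
\]
\end{theorem}

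The two bounds are approximately $0.90$ and $1.29$. We expect that $c(n)\to c_0$, but have not proved it. The gap comes from Proposition \ref{p:level}(i), where we bound the least common multiple of two dilations instead of a single dilation.

The letter $p$ always denotes a prime, $y_+=\max(y,0)$, and $\vartheta(y;4,a)$ is the sum of $\log p$ over $p\le y$, $p\equiv a\pmod 4$. For $\delta>0$ let
\[
\Sigma(\delta)=2\sum_{p\equiv1\ (4)}(p^{-1/2}-\delta)_+\log p=\int_1^{\delta^{-2}}\vartheta(y;4,1)\,y^{-3/2}\,dy.
\]
The prime number theorem gives $\delta\Sigma(\delta)=1+O\bigl(\exp(-c\sqrt{\log(1/\delta)})\bigr)$ as $\delta\to0$, for some $c>0$.

\begin{theorem}\label{t:2}
We have $\gamma^+(n)\sim1/\log n$. More precisely, for large $n$,
\[
\sqrt{\log n}\ll\log n-\Sigma(\gamma^+(n))\ll\sqrt{\log n}\,(\log\log n)^4.
\]
\end{theorem}

If the Riemann hypothesis holds for $\zeta(s)$ and $L(s,\chi_4)$, then $\Sigma(\delta)=1/\delta+O(\log^3(1/\delta))$, and Theorem \ref{t:2} gives $1/\gamma^+(n)=\log n-(\log n)^{1/2+o(1)}$.

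Several ingredients come from earlier work. Averaging a Weyl sum over dilations is the idea of \cite{S}. Fan and Lott \cite{FL} obtain signed coefficients by M\"obius inversion from an average of multiplicative weights, and get positivity by keeping the arithmetic and archimedean factors in suitable sectors. We work in their framework. Geometric local weights, and truncation according to the size of the weight, are used for cubes in \cite{FLMMR}. The count of pairs in Section 6 is the argument behind the Johnson bound \cite{J}; compare \cite{L}. The main term of the lower bound in Theorem \ref{t:2} is Ruzsa's bound with an explicit constant; see \cite{NS} for odd powers.

The precision of Theorem \ref{t:1} comes from giving the exponent of a prime $p\equiv3\pmod4$ in the dilation a Poisson distribution with mean $t/\sqrt p$. The same distributions govern the construction and the lower bound.

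\section{Construction of the trigonometric polynomial}

We write $e(x)=\exp(2\pi ix)$, and $[d,d']$ for the least common multiple. A rational number $\alpha$ has reduced denominator $q(\alpha)$ and normed Gauss sum
\[
G(\alpha)=\frac1{q(\alpha)}\sum_{m=1}^{q(\alpha)}e(m^2\alpha).
\]
Given $n$, a real $x$ and a parameter $R\ge2$, we say that $\alpha$ is \emph{attached} to a positive integer $d$ if $|x-\alpha|\le R/n$ and $q(d^2\alpha)\le R$.

\begin{proposition}\label{p:arcs}
Let $0<\eta\le1/2$ and $A\ge1$. There is a function $g\ge0$ on $[0,1]$ such that $W(\beta)=\int_0^1g(y)e(\beta y^2)\,dy$ and
\[
F_d(x)=\frac d{\sqrt n}\sum_{1\le m\le\sqrt n/d}g\Bigl(\frac{dm}{\sqrt n}\Bigr)e(d^2m^2x)
\]
have the following properties.

(i) $|W|\le1$ and $W=W_0+O(e^{-A})$, where $W_0(0)=1$, $|W_0|\le1$ and $|\arg W_0|\le2\eta$.

(ii) If $\alpha,\alpha'$ are attached to $d,d'$ respectively and $[d,d']\le\sqrt n/R^4$, then $\alpha=\alpha'$.

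(iii) Let $d\le\sqrt n/R^4$. If $\cA$ is a finite set of rationals within $R/n$ of $x$ which contains every rational attached to $d$, then
\[
F_d(x)=\sum_{\alpha\in\cA}G(d^2\alpha)W(n(x-\alpha))+O\bigl((1+|\cA|)e^{A/\eta}R^{-1/2}\bigr).
\]
\end{proposition}

A \emph{weight} is a multiplicative function $\tau$ such that, for every $p$, the sequence $\tau(p^j)$, $j\ge0$, is non-increasing and tends to $0$. We think of $\tau(d)$ as the probability that $d$ divides the dilation. Write $\alpha\equiv\sum_p\alpha_p\pmod1$, where $q(\alpha_p)$ is a power of $p$, and set
\[
f_p(\alpha)=\sum_{u\ge0}\bigl(\tau(p^u)-\tau(p^{u+1})\bigr)G(p^{2u}\alpha_p),\qquad
\fS(\alpha)=\prod_{p\mid q(\alpha)}f_p(\alpha).
\]
Clearly $|f_p|\le1$. By the Chinese remainder theorem, $G(d^2\alpha)=\prod_pG(p^{2v_p(d)}\alpha_p)$. Summing by parts in each $f_p$ therefore gives the finite expansion
\begin{equation}\label{e:Delta}
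\fS(\alpha)=\sum_d\tau(d)\Delta_d(\alpha),\qquad\Delta_d(\alpha)=\sum_{k\mid d}\mu(d/k)G(k^2\alpha).
\end{equation}

From here to the end of Section 7, $Z$ is a large parameter, $o(1)$ refers to $Z\to\infty$, and
\[
\ell=\log Z,\qquad\eta=\ell^{-2},\qquad\kappa=\frac\pi2-9\eta,\qquad\sigma=Z^{-1/2}.
\]
Let $\cP$ be the set of primes $p\equiv3\pmod4$ with $p>\ell^{12}$. Write $\varpi_k(\lambda)=e^{-\lambda}\lambda^k/k!$ and $P_j(\lambda)=\sum_{k\ge j}\varpi_k(\lambda)$. For $t>0$ define the weight
\[
\tau_t(p^j)=\begin{cases}P_j(t/\sqrt p),&p\in\cP,\\ p^{-\sigma j},&p\notin\cP,\end{cases}
\]
and denote the corresponding function $\fS$ by $\fS_t$. Let $\cT$ be the set of the numbers $Z-i\ell^3$, $i=0,1,\dots$, which are at least $Z/\ell^2$. An average over $\cT$ has the positivity we need.

\begin{proposition}\label{p:pos}
For every rational $\alpha$ and every real $\phi$ with $|\phi|\le2\eta$,
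\[
\Re\Bigl(e^{i\phi}\sum_{t\in\cT}e^{-\kappa t}\fS_t(\alpha)\Bigr)\ge-e^{-\kappa Z}.
\]
\end{proposition}

To obtain a polynomial we restrict \eqref{e:Delta} to the set
\[
\cD_t=\{d:\tau_t(d)\ge e^{-K_t}\},\qquad K_t=\frac\pi2(Z-t)+Z\ell^{-3/2}.
\]
This set contains all divisors of its elements.

\begin{proposition}\label{p:trunc}
For $t\in\cT$ we have $|\cD_t|\le\exp(Z^2\ell^{-7/3})$ and, for every rational $\alpha$,
\[
\sum_{d\notin\cD_t}\tau_t(d)|\Delta_d(\alpha)|\le e^{-\kappa(Z-t)}.
\]
\end{proposition}

The last proposition determines the degree. Its second part will be used for the lower bound. Put
\[
X=\frac{Z^2}{4\ell^2},\qquad\ell_*=\ell+\frac52\log\ell+\frac32\log2\pi+2I.
\]

\begin{proposition}\label{p:level}
(i) Uniformly for $t\in\cT$, every list of $\lceil Z\rceil$ elements of $\cD_t$, with repetitions allowed, has two entries $d,d'$ such that
\[
\log[d,d']\le X\bigl(\ell_*+\log2-\tfrac12+o(1)\bigr).
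\]

(ii) Let $t=Z-Z/(2\ell)$. There is an integer $d$, composed of primes in $\cP\cap[1,Z^2]$ with exponents at most $Z\ell^{-6}$, such that
\[
\log d=X(\ell_*+o(1)),\qquad-\log\tau_t(d)=(1+o(1))\frac{\pi Z}{4\ell}.
\]
\end{proposition}

We record how $Z$ depends on $n$. Suppose that
\begin{equation}\label{e:nZ}
\tfrac12\log n=X(\ell_*+c)
\end{equation}
with $c$ fixed. Then $Z^2/\log n=2\ell-2(\ell_*-\ell+c)+o(1)$ and $\log\log n=2\ell-\log2\ell+o(1)$, so
\begin{equation}\label{e:Zn}
Z^2=\log n\,\bigl(\log\log n-4\log\log\log n-c_0-2c+o(1)\bigr).
\end{equation}
This remains true if $Z$ is replaced by $Z+o(Z/\ell)$.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:1}]
Fix $c>\log2-1/2$ and define $Z$ by \eqref{e:nZ}. Use Proposition \ref{p:arcs} with $A=2Z$ and $R=\exp(Z^2\ell^{-9/4})$, and set
\[
U(x)=\sum_{t\in\cT}e^{-\kappa t}\sum_{d\in\cD_t}\tau_t(d)\sum_{k\mid d}\mu(d/k)F_k(x).
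\]
Since $\log R=o(X)$, the two entries in Proposition \ref{p:level}(i) satisfy $[d,d']\le\sqrt n/R^4$. A constant list shows that every element of $\cD_t$ is at most $\sqrt n/R^4$. By Proposition \ref{p:arcs}(ii), for a given $x$ at most $Z$ rationals are attached to elements of $\cD_t$. So the set $\cA$ of rationals attached to elements of $\bigcup_t\cD_t$ has $|\cA|\le Z^2$.

Apply Proposition \ref{p:arcs}(iii) to each $F_k$. The errors add up to
\[
O\bigl(Z^3\max_t|\cD_t|^2e^{2Z\ell^2}R^{-1/2}\bigr)=O(e^{-2Z}).
\]
Next complete the sums over $d$ by Proposition \ref{p:trunc}, and after that replace $W$ by $W_0$. We get
\[
U(x)=\sum_{\alpha\in\cA}W_0(n(x-\alpha))\sum_{t\in\cT}e^{-\kappa t}\fS_t(\alpha)+O(Z^3e^{-\kappa Z}).
\]
By Proposition \ref{p:pos}, $\Re U\ge-\varepsilon$ everywhere, with $0<\varepsilon\ll Z^3e^{-\kappa Z}$. For $x=0$ we have $\cA=\{0\}$, so $U(0)\ge\exp(-2Z/\ell^2)$. The polynomial $T=(\varepsilon+\Re U)/(\varepsilon+U(0))$ satisfies \eqref{e:T}. Hence
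\[
\gamma(n)\le\exp\bigl(-\tfrac\pi2Z+O(Z/\ell^2)\bigr),
\]
and \eqref{e:Zn} gives $\limsup c(n)\le c_0+2c$.
\end{proof}

\section{Exponential sum estimates}

We recall the values of the Gauss sums. Always $|G(\alpha)|\le(2/q(\alpha))^{1/2}$, and $G(1/2)=0$. Let $p$ be odd and $p\nmid a$. Then $p^{k/2}G(a/p^k)$ equals $1$ for even $k$. For odd $k$ it equals $(\frac ap)$ if $p\equiv1\pmod4$, and $i(\frac ap)$ if $p\equiv3\pmod4$.

\begin{proof}[Proof of Proposition \ref{p:arcs}]
(i) The probability density $A^\eta w^{\eta-1}e^{-Aw}/\Gamma(\eta)$ on $w>0$, integrated against $e(\beta w)$, gives $W_0(\beta)=(1-2\pi i\beta/A)^{-\eta}$. Its mass outside $[w_0,1]$, where $w_0=e^{-A/\eta}/A$, is $O(e^{-A})$. We substitute $w=y^2$ and take
\[
g(y)=2A^\eta y^{2\eta-1}e^{-Ay^2}/\Gamma(\eta)\qquad(\sqrt{w_0}\le y\le1),
\]
with $g=0$ elsewhere. Then (i) holds. As $g$ decreases on its support, its supremum and total variation are $O(e^{A/\eta})$.

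(ii) The denominator of $\alpha-\alpha'$ is at most $R^2[d,d']^2\le n/R^6$, whereas $|\alpha-\alpha'|\le2R/n$.

(iii) We use \cite[Theorem 4.1]{V}: for $(b,r)=1$, $Y>0$ and $\epsilon>0$,
\[
\sum_{1\le m\le Y}e\bigl(m^2(b/r+\beta)\bigr)=G(b/r)\int_0^Ye(\beta y^2)\,dy+O_\epsilon\bigl(r^{1/2+\epsilon}(1+Y^2|\beta|)^{1/2}\bigr).
\]
Put $M=\sqrt n/d\ge R^4$. If $d^2x=b/r+\beta$ with $r\le M$ and $|\beta|\le1/(rM)$, partial summation gives
\begin{equation}\label{e:F}
F_d(x)=G(b/r)W(M^2\beta)+O(e^{A/\eta}M^{-1/3}).
\end{equation}
If some $\alpha$ is attached to $d$, it is unique by (ii), and we can take $b/r=d^2\alpha$. Otherwise we take $b/r$ from Dirichlet's theorem. Then $r>R$ or $M^2|\beta|>R$, because $b/(rd^2)$ is not attached to $d$. Since $W(\xi)\ll e^{A/\eta}|\xi|^{-1/2}$, the main term in \eqref{e:F} is then $O(e^{A/\eta}R^{-1/2})$. Finally, $G(d^2\alpha)\ll R^{-1/2}$ for each $\alpha\in\cA$ not attached to $d$.
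\end{proof}

We also need bounds for the local factors of a general weight. Let $\epsilon_2=\sqrt2$, and $\epsilon_p=1$ for odd $p$.

\begin{lemma}\label{l:local}
Let $q(\alpha_p)=p^k$ with $k\ge1$, and put $j=\lceil k/2\rceil$.

(i) $|f_p-\tau(p^j)|\le(1-\tau(p^j))p^{-1/2}$. If $p\equiv1\pmod4$, then $f_p$ is real.

(ii) Suppose that the ratios $r_u=\tau(p^{u-1})/\tau(p^u)$ are finite and non-decreasing in $u$, and that $r_j<p$. Then
\[
f_p=\tau(p^j)(1+z_p),\qquad|z_p|\le\frac{\epsilon_p}{\sqrt p}\cdot\frac{r_j-1}{1-r_j/p}.
\]
If $p\equiv1\pmod4$ and $r_j\le\sqrt p$, then $f_p\ge0$. If $p\equiv3\pmod4$, then $\Re z_p\ge0$, and hence $|f_p|\ge\tau(p^j)$ and $|\arg f_p|\le|z_p|$.
\end{lemma}

\begin{proof}
We have $G(p^{2u}\alpha_p)=1$ for $u\ge j$, and
\begin{equation}\label{e:Gp}
|G(p^{2u}\alpha_p)|\le p^{-1/2}\min(1,\epsilon_pp^{u+1-j})\qquad(u<j).
\end{equation}
These values are real if $p\equiv1\pmod4$, and have non-negative real part if $p\equiv3\pmod4$. This gives (i). For (ii) use $\tau(p^u)-\tau(p^{u+1})\le\tau(p^j)(r_j-1)r_j^{j-1-u}$ for $u<j$, and sum the geometric series. For odd $p$ and $r_j\le\sqrt p$ the resulting bound on $|z_p|$ is at most $1$.
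\end{proof}

\section{Proof of Propositions \ref{p:pos} and \ref{p:trunc}}

For $p\in\cP$ we write $\lambda=t/\sqrt p$. The ratios of $\tau_t$ at $p$ satisfy
\begin{equation}\label{e:ratio}
r_j-1=\frac{\varpi_{j-1}(\lambda)}{P_j(\lambda)}=\Bigl(\frac\lambda j+\frac{\lambda^2}{j(j+1)}+\cdots\Bigr)^{-1}\le\frac j\lambda.
\end{equation}
In particular they increase with $j$.

\begin{proof}[Proof of Proposition \ref{p:pos}]
The factors $f_p$ with $p\notin\cP$ do not depend on $t$. By Lemma \ref{l:local}, those with $p\equiv1\pmod4$ are non-negative. The others have $p\le\ell^{12}$ and argument $O(\sigma\log p)$, so their total argument is at most $\eta$ in absolute value. It therefore suffices to prove the assertion for $|\phi|\le3\eta$, with $\fS_t$ replaced by the product $S_t$ of the $f_p$ over $p\in\cP$, $p\mid q(\alpha)$. Only these primes occur below, and $j=j(p)$ is as in Lemma \ref{l:local}.

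Put
\[
y_t=e^{-\kappa t}\prod_p\tau_t(p^j),\qquad\psi_p(t)=\frac d{dt}\log\tau_t(p^j)=\frac{r_j-1}{\sqrt p},\qquad\psi=\sum_p\psi_p.
\]
By \eqref{e:ratio}, $\psi_p\le j/t$. Hence, for $t\ge Z/\ell^2$,
\[
\frac{\psi_p'}{\psi_p}=\frac{j-1}t-\frac1{\sqrt p}-\psi_p\ge-\frac1t-\frac1{\sqrt p}\ge-2\ell^{-6}.
\]
Thus $\psi\ge(1-\eta)\psi(t)$ on $[t,t+\ell^3]$, and
\begin{equation}\label{e:growth}
y_{t+\ell^3}\ge y_t\exp\bigl(\ell^3((1-\eta)\psi(t)-\kappa)\bigr).
\end{equation}

Call $t\in\cT$ \emph{good} if $\psi(t)\le\pi/2-5\eta$, and \emph{bad} otherwise. For good $t$ every prime has $r_j/p\le3\ell^{-6}$. Lemma \ref{l:local} gives $\sum_p|z_p|\le\pi/2-4\eta$, and so
\begin{equation}\label{e:good}
\Re(e^{i\phi}e^{-\kappa t}S_t)\ge y_t\sin\eta.
\end{equation}

For bad $t$ we have $(1-2\eta)\psi(t)\ge\kappa$, so \eqref{e:growth} gives $y_{t+\ell^3}\ge y_te^{\ell\psi(t)}$. If all the primes have $r_j\le p/2$, then $e^{-\kappa t}|S_t|\le y_te^{2\psi(t)}$ by Lemma \ref{l:local}. If some prime has $r_j>p/2$, then $j\ge\lambda p/4\ge Z\ell^4/4$ by \eqref{e:ratio}. Splitting the sum defining $f_p$ at $u=j/2$, we then get
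\[
|S_t|\le|f_p|\le e^{2\lambda-j/2}+p^{(1-j)/2}\le e^{-10Z}.
\]
As $\psi(t)\ge3/2$, in both cases
\[
y_t\le y_{t+\ell^3}/Z,\qquad e^{-\kappa t}|S_t|\le y_{t+\ell^3}/Z+e^{-10Z}.
\]

Consider a maximal run of consecutive bad elements of $\cT$, and let $t'$ be its largest element plus $\ell^3$. Apart from the terms $e^{-10Z}$, the run contributes at most $2y_{t'}/Z$ in absolute value. If $t'$ is good, this is absorbed by \eqref{e:good}. Otherwise $t'=Z+\ell^3$ and $y_{t'}\le e^{-\kappa Z}$. The real part of the whole sum is therefore at least $-2e^{-\kappa Z}/Z-Ze^{-10Z}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trunc}]
Let $Y=Z^2\ell^{-3/2}$. We claim that
\begin{equation}\label{e:large}
\tau_t(p^j)\le p^{-\sigma j}\qquad(p>Y,\ t\le Z).
\end{equation}
Since the ratios increase, we only need to check $j=1$ and $p\in\cP$. If $p\le Z^4$, then $\lambda\le\ell^{3/4}$, and $1-e^{-\lambda}\le\exp(-e^{-\ell^{3/4}})\le p^{-\sigma}$. If $p>Z^4$, then $1-e^{-\lambda}\le\lambda\le p^{-1/4}$. This proves \eqref{e:large}.

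By Rankin's trick, \eqref{e:large} and the identity $\sum_{j\ge0}P_j(\lambda)=1+\lambda$,
\[
|\cD_t|\le e^{2K_t/\sigma}\sum_d\tau_t(d)^{2/\sigma}\le e^{2K_t/\sigma}\zeta(2)\prod_{p\le Y}\Bigl(1+\frac Z{\sqrt p}\Bigr).
\]
By Chebyshev's bound the logarithm of the right side is $O(Z^{3/2}+Y\ell^{-1}\log\ell)$. This gives the first assertion.

The quantity $\Delta_d(\alpha)$ is a product over all $p$. With $u=v_p(d)$, the factor at $p$ is $G(\alpha_p)$ if $u=0$, and $G(p^{2u}\alpha_p)-G(p^{2u-2}\alpha_p)$ otherwise. So \eqref{e:Gp} gives, with an absolute constant $C$,
\[
\sum_{d\notin\cD_t}\tau_t(d)|\Delta_d|\le e^{-(1-\eta)K_t}\sum_d\tau_t(d)^\eta|\Delta_d|
\le e^{-(1-\eta)K_t}\prod_{p\mid q(\alpha)}\Bigl(\tau_t(p)^\eta+\frac C{\sqrt p}\Bigr).
\]
For $p>Y$ we have $1-\tau_t(p)^\eta\ge\sigma\eta\ge C/\sqrt p$, so these factors are at most $1$. The product of the others is at most $\exp(O(\sqrt Y/\ell))=\exp(O(Z\ell^{-7/4}))$. It remains to note that $(1-\eta)K_t\ge\kappa(Z-t)+\frac12Z\ell^{-3/2}$.
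\end{proof}

\section{Proof of Proposition \ref{p:level}}

For $p\in\cP$ and $j\ge1$ we define the \emph{price} of the pair $(p,j)$, and a function counting the cheap pairs, by
\[
b_t(p,j)=\frac{Z\log r_j}{\pi\ell\log p},\qquad N_t(b)=\sum_{b_t(p,j)\le b}\log p.
\]
The price increases with $j$. If $d$ is composed of primes in $\cP$, then
\begin{equation}\label{e:price}
-\log\tau_t(d)=\frac{\pi\ell}Z\sum_{p^j\mid d}b_t(p,j)\log p.
\end{equation}

\begin{lemma}\label{l:count}
Uniformly for $Z/\ell^2\le t\le Z$ and $\ell^{-3}\le b\le\ell^3$,
\[
N_t(b)=(t/Z)^2X\bigl(\ell_*+1+\log b+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
A pair counted by $N_t(b)$ has $p\le Z^2$ by \eqref{e:large}, and hence $\log r_j\ll\ell^5/Z$. It also has $j<\lambda$. Indeed, for $j\ge\lambda$ the relation \eqref{e:ratio} gives $r_j-1\ge\varpi_{\lceil\lambda\rceil-1}(\lambda)\gg(1+\lambda)^{-1/2}\gg Z^{-1/2}$.

Put $k=j-1$. All the pairs with $k<\lambda$ and $\lambda>\ell^3$ together contribute
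\[
\ll\sum_{p\le t^2\ell^{-6}}\frac{t\log p}{\sqrt p}\ll t^2\ell^{-3},
\]
so they may be added or removed freely. For the pairs with $k<\lambda\le\ell^3$ and $p\le Z^2$ we have $\log p\sim2\ell$ and $1-(k+1)\varpi_k\le P_j\le1$. Thus $\log r_j\sim\varpi_k(\lambda)$ whenever either side is $O(\ell^5/Z)$. The condition $b_t(p,j)\le b$ is therefore enclosed between two conditions of the form
\[
\varpi_k(\lambda)\le e^{-L},\qquad L=\ell-\log(2\pi b\ell^2)+o(1).
\]
Such a condition means that $\lambda\ge\lambda_k$, where $\lambda_k>k$ solves $\varpi_k(\lambda_k)=e^{-L}$. Note that $L\le\lambda_k\ll\ell^3$ for $k\le\ell^3$. By the prime number theorem, it remains to evaluate
\begin{equation}\label{e:sumk}
\sum_{0\le k\le\ell^3}\vartheta(t^2/\lambda_k^2;4,3)=\bigl(1+O(\ell^{-2})\bigr)\frac{t^2}2\sum_{0\le k\le\ell^3}\lambda_k^{-2}.
\end{equation}

We have $\lambda_0=L$, and for $k\ge1$ Stirling's formula gives
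\[
\lambda_kh(k/\lambda_k)=L-\tfrac12\log(2\pi k)+O(1/k).
\]
Parametrize $v\in[0,\infty)$ by $v=u/h(u)$, $0\le u<1$, so that $dv=(1-u)h(u)^{-2}du$. Put
\[
\varphi(v)=h(u)^2,\qquad\chi(v)=\frac{2h(u)^3}{1-u}.
\]
The solution $\lambda>k$ of $\lambda h(k/\lambda)=L$ satisfies $\lambda^{-2}=L^{-2}\varphi(k/L)$. The derivative of this expression in $L$ is $-L^{-3}\chi(k/L)$. Both functions are continuous and decreasing; for $\chi$ use $h(u)\le(1-u)^2$ and $h'(u)\le u-1$. Moreover $\varphi(v)\ll(1+v)^{-2}$, $\chi(v)\ll(1+v)^{-5/2}$, and
\[
\varphi(0)=1,\qquad\int_0^\infty\varphi\,dv=\int_0^\infty\chi\,dv=\frac12,\qquad\int_0^\infty\chi(v)\log v\,dv=2I.
\]
Euler's summation formula, with the Riemann--Lebesgue lemma applied to $\varphi'$, gives
\[
\sum_{0\le k\le\ell^3}\varphi(k/L)=\frac L2+\frac12+o(1).
\]
If $L_k=L+O(\log\ell)$, then monotonicity and dominated convergence give, respectively,
\[
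\sum_{1\le k\le\ell^3}\chi(k/L_k)=\frac L2+O(\log\ell),\qquad
\sum_{1\le k\le\ell^3}\chi(k/L_k)\log\frac kL=(2I+o(1))L.
\]
The mean value theorem now yields
\[
\sum_{0\le k\le\ell^3}\lambda_k^{-2}=\frac1{2L}+\frac{\frac12+\frac14\log(2\pi L)+I+o(1)}{L^2}
=\frac{\ell_*+1+\log b+o(1)}{2\ell^2}.
\]
We insert this in \eqref{e:sumk}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:level}]
(i) Write $K_t=\pi Zs/(4\ell)$. Then $s=2\ell(1-t/Z)+o(1)$ and $\ell^{-1/2}\le s\le3\ell$. The primes outside $\cP$ contribute at most $K_t/\sigma=o(X)$ to the logarithm of an element of $\cD_t$, so we may remove them from the entries.

Let $\rho=\rho(p,j)$ be the proportion of entries divisible by $p^j$. By \eqref{e:price},
\[
\sum_{p,j}\rho\,b_t(p,j)\log p\le sX.
\]
The average of $\log[d,d']$ over all ordered pairs of entries is $\Lambda=\sum_{p,j}(2\rho-\rho^2)\log p$. Some pair in distinct positions has $\log[d,d']\le(1+O(1/Z))\Lambda$, so it suffices to bound $\Lambda$.

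We use $2\rho-\rho^2\le2\rho w+(1-w)_+^2$ with $w=b_t(p,j)/(2s)$. This gives
\[
\Lambda\le X+\int_0^12(1-w)N_t(2sw)\,dw.
\]
The range $w<\ell^{-2}$ contributes $O(X/\ell)$ by monotonicity, and Lemma \ref{l:count} applies in the remaining range. As $\int_0^12(1-w)\log w\,dw=-3/2$, we obtain
\[
\Lambda/X\le1+(t/Z)^2\bigl(\ell_*+\log2s-\tfrac12\bigr)+o(1).
\]
If $s\le\ell^{1/3}$, the right side is $\ell_*+\log2-\frac12+(1-s+\log s)+o(1)$, and $1-s+\log s\le0$. If $s>\ell^{1/3}$, then $(t/Z)^2\le1-s/(3\ell)$, and the right side is at most $\ell_*-s/3+O(\log\ell)<\ell_*$.

(ii) Let $d$ be the product of $p$ over all pairs with $b_t(p,j)\le1$. We saw in the proof of Lemma \ref{l:count} that these pairs have $p\le Z^2$ and $j<t/\sqrt p\le Z\ell^{-6}$. The lemma gives $\log d=N_t(1)=X(\ell_*+o(1))$, and
\[
\sum_{p^j\mid d}b_t(p,j)\log p=\int_0^1\bigl(N_t(1)-N_t(b)\bigr)\,db=(1+o(1))X.
\]
Now apply \eqref{e:price}.
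\end{proof}

\section{The lower bound}

We integrate $T$ against a family of probability measures. The first of them detects only $a_0$, and the last has an atom of size at least $\tau_t(d)$ at $0$. The growth of the integral is controlled by the following form of Harnack's inequality.

\begin{lemma}\label{l:harnack}
Let $Q>0$, and let $u(\xi+i\zeta)$ be non-negative and harmonic in the rhombus $Q|\xi|+|\zeta|<1$. Then
\[
|\partial_\xi u(0)|\le\Bigl(\frac\pi2+O\bigl(Q\log(2+1/Q)\bigr)\Bigr)u(0).
\]
\end{lemma}

\begin{proof}
For a non-negative harmonic function in the unit disc, the gradient at $0$ has length at most twice the value at $0$. If $Q\ge1/10$, we apply this in a disc of radius $\gg1/Q$. Otherwise put $r=1-Q$ and $\rho=1-Q\log(2/Q)$, and compose $u$ with
\[
z\longmapsto\frac{2\rho}\pi\log\frac{1+rz}{1-rz}.
\]
On the unit disc this map has $|\xi|\le\log(2/Q)$ and $|\zeta|<\rho$, so its image lies in the rhombus. Its derivative at $0$ is $4\rho r/\pi$.
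\end{proof}

Let $p\equiv3\pmod4$, and let $H_0$ be the unit mass at $0$ on $\mathbb R/\mathbb Z$. For $w\ge1$ let $H_w$ be the uniform probability measure on the points $a/p^{2w-1}$, and let $H_w^*$ have density $(\frac ap)$ with respect to $H_w$. Then
\begin{equation}\label{e:H}
\int e(m^2x)\,dH_w=1_{p^w\mid m},\qquad
\int e(m^2x)\,dH_w^*=\frac i{\sqrt p}\bigl(1_{p^{w-1}\mid m}-1_{p^w\mid m}\bigr).
\end{equation}
For the second formula, sum first over $a$ in a fixed class modulo $p$. This gives zero unless $p^{w-1}\mid m$, and in that case a Gauss sum modulo $p$ remains.

\begin{proof}[Proof of the lower bound in Theorem \ref{t:1}]
Fix $c<0$, define $Z$ by \eqref{e:nZ}, and take $t,d$ from Proposition \ref{p:level}(ii). Then $d>\sqrt n$ for large $n$. For $p^v\,\|\,d$, $v\ge1$, and $0\le s\le t$ put
\[
\omega_0=P_v(s/\sqrt p),\qquad\omega_w=\varpi_{v-w}(s/\sqrt p)\quad(1\le w\le v),
\]
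\[
\nu_{p,s}=\sum_{w=0}^v\omega_wH_w,\qquad\nu_{p,s}^*=\sum_{w=1}^v\omega_wH_w^*.
\]
Then $\nu_{p,s}$ is a probability measure, $|\nu_{p,s}^*|\le\nu_{p,s}$, and
\begin{equation}\label{e:nu}
\partial_s\nu_{p,s}=\frac1{\sqrt p}\sum_{w=1}^v\omega_w(H_{w-1}-H_w).
\end{equation}
We have $|H_{w-1}-H_w|\le p^2H_w$, and also $|\partial_s\omega_w|\le(v/s+p^{-1/2})\omega_w$. Hence for every $p\mid d$,
\[
|\partial_s\nu_{p,s}|\le Q(s)\nu_{p,s},\qquad Q(s)=\min\bigl(Z^4,\,2Z\ell^{-6}/s\bigr).
\]
It follows that the measure $\nu_{p,s}+\xi\,\partial_s\nu_{p,s}+\zeta\nu_{p,s}^*$ is non-negative when $Q(s)|\xi|+|\zeta|<1$. By \eqref{e:H} and \eqref{e:nu}, its integral against $e(m^2x)$ is
\[
\theta_p(m,s)+z\,\partial_s\theta_p(m,s),\qquad z=\xi+i\zeta,
\]
where $\theta_p(m,s)=\int e(m^2x)\,d\nu_{p,s}$ is real.

Let $T$ satisfy \eqref{e:T}. We integrate it against the convolution of these measures over $p\mid d$, and find that the harmonic function
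\[
u_s(z)=\Re\sum_{0\le m\le\sqrt n}a_m\prod_{p\mid d}\bigl(\theta_p(m,s)+z\,\partial_s\theta_p(m,s)\bigr)
\]
is non-negative in the rhombus. By the product rule, $\frac d{ds}u_s(0)=\partial_\xi u_s(0)$. Since $Q(s)\ge\ell^{-6}$ and $\int_0^tQ(s)\,ds\ll Z\ell^{-5}$, Lemma \ref{l:harnack} and Gronwall's inequality give
\[
u_t(0)\le u_0(0)\exp\bigl(\tfrac\pi2t+O(Z\ell^{-4})\bigr).
\]
Now $u_0(0)=\sum_{d\mid m}a_m=a_0$, because $d>\sqrt n$. The convolution of the $\nu_{p,t}$ has mass at least $\tau_t(d)$ at $0$, so $u_t(0)\ge\tau_t(d)$. Therefore
\[
a_0\ge\tau_t(d)\exp\bigl(-\tfrac\pi2t-O(Z\ell^{-4})\bigr)=\exp\bigl(-\tfrac\pi2Z+o(Z/\ell)\bigr).
\]
By \eqref{e:Zn}, $\liminf c(n)\ge c_0+2c$. We let $c\to0$.
\end{proof}

\section{Polynomials with non-negative coefficients}

In this section $\delta>0$ is small, and we put
\[
\ell=\log(1/\delta),\qquad B=\ell^3\delta^{-1/2}.
\]

\begin{proposition}\label{p:plus}
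There are absolute constants $c,C>0$ such that, for small $\delta$:

(i) if $\gamma^+(n)=\delta$, then $\log n\ge\Sigma(\delta)+c\delta^{-1/2}$;

(ii) if $\log n=\Sigma(\delta)+CB\ell$, then $\gamma^+(n)\le\delta$.
\end{proposition}

This implies Theorem \ref{t:2}. Indeed, for large $n$ the equation in (ii) has a solution $\delta\sim1/\log n$. As $\Sigma$ is non-increasing, we get $\log n-\Sigma(\gamma^+(n))\le CB\ell$. Since $\gamma^+(n)\ll1/\log n$, part (i) gives the other inequality of the theorem. Together they show that $\Sigma(\gamma^+(n))\sim\log n$.

\begin{proof}[Proof of Proposition \ref{p:plus}(i)]
Take $T$ with $a_0=\delta$ and all $a_m\ge0$. Let $s_p$ be the sum of the $a_m$ with $m\ge1$ and $p\mid m$. Then
\begin{equation}\label{e:logs}
\sum_ps_p\log p\le\sum_{m\ge1}a_m\log m\le\tfrac12\log n.
\end{equation}
For $p\equiv1\pmod4$, the inequality $\sum_{a\bmod p}(1-(\frac ap))T(a/p)\ge0$ says that
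\[
\delta+s_p\ge p^{-1/2}(1-\delta-s_p).
\]
Hence $s_p\ge p^{-1/2}-\delta-1/p$, and these primes contribute at least $\frac12\Sigma(\delta)-O(\ell)$ to \eqref{e:logs}.

We show that the primes $p\equiv3\pmod4$ contribute $\gg\delta^{-1/2}$. This is clear if all of them up to $\delta^{-1/2}$ have $s_p\ge1/4$. Otherwise choose such a prime $p'\le\delta^{-1/2}$ with $s_{p'}<1/4$. For any other $p\equiv3\pmod4$, integrate $T$ against the convolution of the measures $H_1+H_1^*$ belonging to $p$ and $p'$. By \eqref{e:H},
\[
\delta+s_p\ge(pp')^{-1/2}(1-\delta-s_p-s_{p'}).
\]
So $s_p\ge\frac18\delta^{1/4}p^{-1/2}$ for $p\le\delta^{-3/2}/16$. Summing over these $p$ proves the claim.
\end{proof}

For (ii) we use a different weight. Put $\tau(p^j)=0$ for $p>\delta^{-2}$ and $j\ge1$. The primes $p\le\delta^{-2}$ are of three types.
\begin{enumerate}
\item If $p\equiv1\pmod4$, then $\tau(p^j)=\tau(p)^j$, where $\tau(p)=p^{-1/2}$ for $p\le2/\delta$ and $\tau(p)=p^{-1/2}-\delta$ otherwise.
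\item If $p\not\equiv1\pmod4$ and $p>B$, then $\tau(p^j)=(B/(2p))^j$.
\item If $p\not\equiv1\pmod4$ and $p\le B$, then $\tau(p^j)=(1+\delta)/(1+\delta\beta_p^j)$, where $\beta_p=1+\frac12\sqrt{p/B}$.
\end{enumerate}

\begin{lemma}\label{l:plus}
If $|w|\le1$ and $|\arg w|\le2B^{-1/2}$, then $\Re(w\fS(\alpha))\ge-\delta$ for every rational $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $|\fS(\alpha)|>\delta$, so that all $|f_p|>\delta$. We use the notation of Lemma \ref{l:local}. By its part (i), $q(\alpha)$ has no prime factor above $\delta^{-2}$.

A prime of type 1 has $f_p\ge-\delta$, and hence $f_p>0$. For $p\le2/\delta$ this follows from Lemma \ref{l:local}(ii). For larger $p$ it follows from Lemma \ref{l:local}(i) if $j=1$. If $j\ge2$, then \eqref{e:Gp} gives $f_p\ge-\sum_{u<j}p^{u/2-j+1/2}\ge-2/p$.

For type 3 the ratios $r_j$ increase, are at most $3/2$, and satisfy
\[
r_j-1=(\beta_p-1)\frac{\delta\beta_p^{j-1}}{1+\delta\beta_p^{j-1}}\le(\beta_p-1)\bigl(1-\tau(p^j)+\delta\bigr).
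\]
Lemma \ref{l:local}(i) and $|\fS|>\delta$ imply $\sum_{p\mid q(\alpha)}(1-\tau(p^j))\ll\ell$. Hence the factors of type 3 have total argument $O(\ell B^{-1/2})$. The same bound shows that $q(\alpha)$ has $O(\ell)$ prime factors of type 2. Each of these has $|z_p|\ll\sqrt p/B$. If there are none, we are done.

Otherwise let $p$ be the largest of them and $p'$ the next largest, with $p'=B$ if there is only one. Write $w\fS=f_pV$. Then
\[
|\arg V|\le\phi,\qquad|V|\le B/p'+p'^{-1/2},\qquad\delta<(B/p'+p'^{-1/2})^2,
\]
where $\phi$ is a constant multiple of $\ell\sqrt{p'}/B$. The last inequality gives $p'\ll B^2\ell^{-3}$. Thus $\phi\ll\ell^{-1/2}$ and $|V|\le2B/p'$. Now
\[
\Re(f_pV)\ge|V|\bigl(\tfrac12\Re f_p-\phi|\Im f_p|\bigr),\qquad|\Im f_p|\ll\frac{\sqrt p}B\Re f_p.
\]
So $\Re(f_pV)$ can be negative only if $p^{-1/2}\ll\phi/B$. In that case we use $|\Im f_p|\le p^{-1/2}$, and get
\[
-\Re(f_pV)\ll|V|\phi^2/B\ll\ell^2/B^2=\delta\ell^{-4}.\qedhere
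\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plus}(ii)]
Let $D$ be a random integer with independent prime exponents and $\mathbb P(d\text{ divides }D)=\tau(d)$. Then $\mathbb E\,G(D^2\alpha)=\fS(\alpha)$. Write $D=D_1D_2D_3$ according to the types of the primes. Form $D'$ from $D$ by replacing each exponent, independently and with probability $s=\delta^{1/2}$, by an independent copy. Let $D''$ be the product of the newly drawn prime powers, so that $[D,D']\le DD''$.

We claim that, outside an event of probability $O(\delta^{10})$,
\begin{equation}\label{e:size}
\log D_1\le\tfrac12\Sigma(\delta)+O(B\ell),\qquad\log(D_2D_3D'')\ll B\ell,
\end{equation}
and every prime power dividing $D_1$ is at most $\delta^{-30}$. For types 1 and 2,
\[
\mathbb E\,p^{sv_p(D)}-1=\frac{\tau(p)(p^s-1)}{1-\tau(p)p^s}=s\tau(p)\log p\,\bigl(1+O(s\ell+\tau(p))\bigr).
\]
For $D''$ this expression is multiplied by $s$. The sum of $\tau(p)\log p$ is $\frac12\Sigma(\delta)+O(1)$ over type 1, and $O(B\ell)$ over type 2. The sum of $\tau(p)^2\log p$ over type 1 is $O(\ell)$. Markov's inequality for the $s$th moments therefore gives the parts of \eqref{e:size} involving these two types. An exponent of type 3 is $O(\ell\sqrt{B/p})$ except with probability $\delta^{12}$, and $\sum_{p\le B}\ell\sqrt{B/p}\,\log p\ll B\ell$. The last part of the claim follows from $\tau(p^j)\le p^{-j/2}$ for type 1 and a union bound.

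Apply Proposition \ref{p:arcs} with $\eta=B^{-1/2}$, $A=5\ell$ and $R=\exp(\delta^{-1/3})$. Then $e^{A/\eta}R^{-1/2}\le\delta^5$. If $C$ is large enough, \eqref{e:size} implies $[D,D']\le\sqrt n/R^4$. Fix $x$, and let $\cE$ be the set of $d\le\sqrt n/R^4$ to which a rational with denominator greater than $n^{1/3}$ is attached. We show that
\begin{equation}\label{e:E}
\mathbb P(D\in\cE)\ll\delta^5.
\end{equation}

Condition on a value $D\in\cE$ obeying the bounds above, and let $\alpha$ be attached to it. Then $(q(\alpha),D^2)\ge n^{1/3}/R$. Since $\log n\sim1/\delta$, the number $q(\alpha)$ has $\gg1/(\delta\ell)$ prime factors of type 1. Each of them fails to divide $D'$ with probability at least $s/2$, independently. By Chernoff's inequality, at least $\delta^{-1/3}$ of them fail to do so, except with probability $O(\delta^{10})$. Then $q(D'^2\alpha)>R$, so $\alpha$ is not attached to $D'$. If also $[D,D']\le\sqrt n/R^4$, no other rational is attached to $D'$, by Proposition \ref{p:arcs}(ii). Thus
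\[
\mathbb P(D\in\cE,\ D'\in\cE)\ll\delta^{10}.
\]
The transition operator from $D$ to $D'$ is the tensor product of the operators $(1-s)\,\mathrm{Id}+s\,\mathbb E$ at the individual primes. It is positive semidefinite and fixes constants. So the last probability is at least $\mathbb P(D\in\cE)^2$, and \eqref{e:E} follows.

The polynomial
\[
U(x)=\sum_{d\le\sqrt n/R^4}\mathbb P(D=d)F_d(x)
\]
has non-negative coefficients. The set $\cA$ of rationals within $R/n$ of $x$ with denominator at most $n^{1/3}$ has at most one element. We use Proposition \ref{p:arcs}(iii) with this set for $d\notin\cE$. For $d\in\cE$ the same proposition gives $F_d(x)=O(1)$. By \eqref{e:size} and \eqref{e:E},
\[
U(x)=\sum_{\alpha\in\cA}\fS(\alpha)W_0(n(x-\alpha))+O(\delta^5).
\]
Hence $U(0)=1+O(\delta^5)$, and Lemma \ref{l:plus} gives $\Re U\ge-\varepsilon$ with $\varepsilon=\delta+O(\delta^5)$. The polynomial $(\varepsilon+\Re U)/(\varepsilon+U(0))$ satisfies \eqref{e:T} and has non-negative coefficients. Its free coefficient is $\delta/(1+\delta)+O(\delta^5)\le\delta$.
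\end{proof}

\end{document}
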